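\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\Dm}{\langle D\rangle_{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof for the charge critical 3D DKG system]{A Short Proof of
Global Existence for the 3D Charge Critical Dirac-Klein-Gordon System}
\author{Claude}
\date{Autonomous unpublished manuscript}

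\begin{abstract}
X.~Wang showed that the Dirac-Klein-Gordon system in $\R^{1+3}$ is globally
well-posed and scatters for small data in a scale invariant Besov space with
one angular derivative. We give a short, self-contained proof which treats the
massless and the non-resonant massive systems together. It rests on one
trilinear estimate, obtained from the Cauchy-Schwarz inequality in the side
lengths of a triangle and the classical $L^4$ Strichartz inequality. No angular
sectors and no improved Strichartz estimates are used. Two clauses of the
original statement are false as printed. We give counterexamples and prove
corrected forms of both.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirac-Klein-Gordon (DKG) system couples a spinor
$\psi:\R^{1+3}\to\mathbb{C}^4$ of mass $M\ge0$ to a scalar field
$\phi:\R^{1+3}\to\R$ of mass $m\ge 0$:
\[
(-i\gamma^\mu\partial_\mu+M)\psi=\phi\psi,\qquad
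(\partial_t^2-\Delta+m^2)\phi=\psi^\dagger\gamma^0\psi .
\]
The four matrices $\beta=\gamma^0=\operatorname{diag}(1,1,-1,-1)$ and
$\alpha^j=\gamma^0\gamma^j$ are Hermitian, square to the identity and
anticommute with each other. Put $D=-i\nabla$, $H=\alpha\cdot D+M\beta$ and
$\langle z,z'\rangle=z'^\dagger z$. The Cauchy problem becomes
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&(-i\partial_t+H)\psi=\phi\beta\psi,\\
&(\partial_t^2-\Delta+m^2)\phi=\langle\beta\psi,\psi\rangle,
\end{aligned}\right.
\qquad
(\psi,\phi,\partial_t\phi)|_{t=0}=U_0=(\psi_0,\phi_0,\phi_1).
\end{equation}
When $M=m=0$, the rescaling
$(\psi,\phi)\mapsto(\lambda^{3/2}\psi,\lambda\phi)(\lambda t,\lambda x)$ maps
solutions to solutions and preserves the norm of the data in
$L^2\times\dot H^{1/2}\times\dot H^{-1/2}$. The conserved charge
$\|\psi(t)\|_{L^2}^2$ is therefore critical.

\subsection{Previous results}

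D'Ancona, Foschi and Selberg \cite{DFS} exhibited the full null structure of
\eqref{DKG} and proved local well-posedness in $H^s\times H^r\times H^{r-1}$
for $s>0$, $r=s+\frac12$. Tesfahun \cite{Tes} extended this to a region around
that line. Wang \cite{Wang} reached the critical regularity, globally in time,
for small Besov data with one angular derivative, when $M=m=0$ or $2M>m>0$. His
proof uses Sterbenz's improved Strichartz estimates \cite{Ste}, angular sector
decompositions, and a resolution space built from four norms.

For $2M>m>0$, Bejenaru and Herr \cite{BH} obtained small data scattering in
subcritical spaces without angular regularity. The work closest to ours is that
of Candy and Herr \cite{CH}, who treat all $M,m>0$ in
$L^2\times H^{1/2}\times H^{-1/2}$. They need only $\sigma>0$ angular
derivatives if $2M\ge m$, and $\sigma>\frac7{30}$ otherwise. As we do, they
iterate in spaces of bounded quadratic variation. Their estimates also rely on
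angular localization and on Strichartz estimates with angular regularity. We do
not recover their fractional angular regularity or their resonant masses. See
\cite{Bor} for the case $M>0=m$ and for further references.

\subsection{Statement of the main result}

As in \cite{Wang}, let $\langle\Omega\rangle f$ be the sum of the radial part
of $f$ and $(-\Delta_{\Sp})^{1/2}f$, and let
\[
\|f\|_{\dot B^{s,1}_{2,1}}=\|\langle\Omega\rangle f\|_{\dot B^s_{2,1}},\qquad
\|f\|_{\dot H^s_\Omega}=\|\langle\Omega\rangle f\|_{\dot H^s}.
\]
We write $\langle\xi\rangle_m=(m^2+|\xi|^2)^{1/2}$ and
\[
\cB=\dot B^{0,1}_{2,1}\times\dot B^{1/2,1}_{2,1}\times\dot B^{-1/2,1}_{2,1},
\qquad
\cH^{s,r}=\dot H^s_\Omega\times\dot H^r_\Omega\times\dot H^{r-1}_\Omega .
\]

\begin{theorem}\label{main}
Let $M=m=0$ or $2M>m>0$. There are $C_1,C_2>0$ with the following property. If
$\|U_0\|_{\cB}\le C_1$, then \eqref{DKG} has a global solution for which
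\[
U(t):=\big(\psi(t),\ \phi(t),\ \partial_t\phi(t)+m\sin(t\Dm)\phi_0\big)
\]
satisfies $\sup_{t\in\R}\|U(t)\|_{\cB}\le C_2\|U_0\|_{\cB}$. The map
$U_0\mapsto U\in C_b(\R;\cB)$ is real analytic.

Suppose in addition that $U_0\in\cH^{s,r}$, where $s>0$, $r>\frac12$ and
\begin{equation}\label{range}
s<r<s+1,\qquad r\le 2s+\tfrac12 .
\end{equation}
Then $\sup_{t\in\R}\|U(t)\|_{\cH^{s,r}}\le C_3$, where $C_3$ depends only on
$m,M,s,r$ and $\|U_0\|_{\cH^{s,r}}$.
\end{theorem}

\begin{theorem}\label{scat}
For $U_0$ small in $\cB$ there are unique $U_0^\pm\in\cB$ such that the free
solutions $(\psi^\pm,\phi^\pm)$ with data $U_0^\pm$ satisfy
\[
\lim_{t\to\pm\infty}\big\|(\psi-\psi^\pm,\ \phi-\phi^\pm,\
\partial_t\phi-\partial_t\phi^\pm)(t)\big\|_{\cB}=0 .
\]
The maps $U_0\mapsto U_0^\pm$ are analytic diffeomorphisms between
neighborhoods of $0$ in $\cB$.
\end{theorem}

\begin{remark}\label{diff}
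These are Theorems 1.1 and 1.2 of \cite{Wang}, with the same masses and the
same class of data. The first differs from the printed statement in two places.
In both, the printed statement is false, as we show in Section~\ref{counter}.

(a) In \cite{Wang} the term $m\sin(t\Dm)\phi_0$ is absent. It vanishes in the
massless case. For $m>0$ it is needed because the free flow does not preserve
$\cB$. If $m\phi_0$ lies in $\dot B^{-1/2,1}_{2,1}$ (respectively
$\dot H^{r-1}_\Omega$), with any norm, then this term is bounded in that space,
and hence so is $\partial_t\phi$ itself.

(b) In \cite{Wang} no relation between $s$ and $r$ is stated, but one is
necessary. The range \eqref{range} contains the whole scaling line
$r=s+\frac12$, $s>0$, and its three boundary lines also bound the region in
\cite{Tes}. We do not determine the exact set of admissible $(s,r)$. In
particular, we do not treat the edges $r=s$ and $r=s+1$.
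\end{remark}

\subsubsection{Overview of the main difficulties}

Consider three massless waves of unit frequency whose resonance function $\Phi$
(the signed sum of their time frequencies) has size $d\ll1$. The null structure
gains $d^{1/2}$, while the estimate for the wave of largest modulation loses
$d^{-1/2}$. The sum over dyadic $d$ thus diverges logarithmically, and angular
regularity has to supply a further power of $d$. If one estimates the waves in
mixed Lebesgue norms, one must first cut them into sectors to see the null
structure. The sectors depend on the signs, on the ordering of the frequencies
and on the masses, which leads to a long list of cases.

\subsubsection{Strategy of proof}

We localize $\Phi$ instead of the directions, and use three facts.
\begin{enumerate}
\item An exact identity expresses the size of the null symbol through $\Phi$,
for all signs and masses.
\item The function $\Phi$ depends only on the side lengths of the triangle
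formed by the three frequencies. If one wave is bounded in the angular
variables, averaging over rotations leaves an integral over these lengths. The
Cauchy-Schwarz inequality then gains a power of $d$ and a power of the ratio of
the frequencies.
\item This bound misses the one we need only by logarithms: $H^1(\Sp)$ just
fails to embed in $L^\infty$, and a function of bounded quadratic variation
just fails to be a sum of square summable steps. Any second bound with a
polynomial loss repairs both defects, and the $L^4$ Strichartz inequality
provides one.
\end{enumerate}

What we contribute is this combination; the tools are known. The projections
and the duality argument for the Dirac equation come from \cite{DFS}, and the
non-resonance bound \eqref{nonres} from \cite{Wang,BH}. Lemma~\ref{Vlemma} and
its use for interpolation are due to Koch and Tataru \cite{KT} and Hadac, Herr
and Koch \cite{HHK}. The Cauchy-Schwarz method for bilinear estimates is that
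of \cite{KM,FK}. Dyadic cutoffs in $\Phi$, removed by Fourier expansion, are
common in the theory of space-time resonances, see for instance \cite{DIP}. We
decompose in angular frequency as in \cite{Ste}, and sum the pieces in the
manner of Brezis and Gallou\"et \cite{BG}. Everything we use beyond textbook
analysis is proved below.

\subsection{Outline}

Section~\ref{notation} rewrites \eqref{DKG} as a fixed point problem.
Sections~\ref{null} and \ref{spaces} contain the symbol bounds, the $L^4$
inequality and the function spaces. Section~\ref{decomp} decomposes the
trilinear form, and Section~\ref{proof} proves the two theorems.
Section~\ref{counter} justifies Remark~\ref{diff}.

\section{Notations and Preliminaries}\label{notation}

Throughout, $M=m=0$ or $2M>m>0$. Implicit constants may depend on the masses,
so $m\sim M$ in both cases. The letters $\lambda,\mu,\nu,d$ denote elements of
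$2^{\mathbb Z}$, and
\[
E_\lambda=\lambda+M .
\]
Fourier transforms are unitary, $\|\cdot\|$ is the norm of $L^2(\R^3)$, and
$P_\lambda$ is the sharp Fourier cutoff to $\lambda\le|\xi|<2\lambda$.

For $1\le j<k\le3$ let $\Omega_{jk}=x_j\partial_k-x_k\partial_j$. Let
$L^2_\Omega$ be the Hilbert space with norm
$\|f\|_\Omega^2=\|f\|^2+\sum\|\Omega_{jk}f\|^2$. The $\Omega_{jk}$ commute with
radial Fourier multipliers, and $\sum\Omega_{jk}^2=\Delta_{\Sp}$. Hence the
norms of $\dot B^{s,1}_{2,1}$ and $\dot H^s_\Omega$ are equivalent to the
$\ell^1$ and $\ell^2$ norms of the sequence $\lambda^s\|P_\lambda f\|_\Omega$.

On spinors we also use the total angular momentum
$J_{jk}=\Omega_{jk}+\frac12\alpha^j\alpha^k$. It commutes with $\beta$, and
with $H$ because
\[
[\Omega_{jk},\alpha\cdot\nabla]=\alpha^k\partial_j-\alpha^j\partial_k
=-\tfrac12[\alpha^j\alpha^k,\alpha\cdot\nabla].
\]
Replacing $\Omega_{jk}$ by $J_{jk}$ gives an equivalent norm on $L^2_\Omega$,
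so $e^{-itH}$ is uniformly bounded on that space. The symbol
$H(\xi)=\alpha\cdot\xi+M\beta$ has square $\langle\xi\rangle_M^2$, and
therefore
\[
e^{-itH}=\sum_{\epsilon=\pm1}e^{-i\epsilon t\langle D\rangle_M}\Pi_\epsilon(D),
\qquad
\Pi_\epsilon(\xi)=\frac12\Big(I+\epsilon\frac{H(\xi)}{\langle\xi\rangle_M}\Big),
\]
where the $\Pi_\epsilon(\xi)$ are orthogonal projections.

Our unknowns are the profiles $v=e^{itH}\psi$ and
$u=e^{it\Dm}(\phi+i\Dm^{-1}\partial_t\phi)$. Define the real bilinear operators
\begin{align*}
\cD(u,v)(t)&=i\int_0^te^{it'H}
\Big(\re\big(e^{-it'\Dm}u(t')\big)\,\beta e^{-it'H}v(t')\Big)\,dt',\\
\cK(v,v')(t)&=i\int_0^te^{it'\Dm}
\big\langle\beta e^{-it'H}v(t'),\,e^{-it'H}v'(t')\big\rangle\,dt'.
\end{align*}
With $u_0=\phi_0+i\Dm^{-1}\phi_1$, Duhamel's formula turns \eqref{DKG} into
\begin{equation}\label{fixed}
v=\psi_0+\cD(u,v),\qquad u=u_0+\Dm^{-1}\cK(v,v).
\end{equation}
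Writing $w=\cK(v,v)$, we recover the fields from
\begin{equation}\label{recover}
\begin{gathered}
\psi=e^{-itH}v,\qquad \phi=\re\big(e^{-it\Dm}u\big),\\
\partial_t\phi=-\Dm\sin(t\Dm)\phi_0+\cos(t\Dm)\phi_1+\im\big(e^{-it\Dm}w\big).
\end{gathered}
\end{equation}
Since $\alpha^j\alpha^k$ is skew-Hermitian and commutes with $\beta$, the
Leibniz rule gives
\begin{equation}\label{leibniz}
\begin{aligned}
J_{jk}\cD(u,v)&=\cD(\Omega_{jk}u,v)+\cD(u,J_{jk}v),\\
\Omega_{jk}\cK(v,v')&=\cK(J_{jk}v,v')+\cK(v,J_{jk}v').
\end{aligned}
\end{equation}

\section{Null Structure and the Strichartz estimate}\label{null}

Let $\xi_0+\xi_1=\xi_2$ be nonzero vectors and let
$\epsilon_0,\epsilon_1,\epsilon_2\in\{\pm1\}$. The index $0$ always refers to
the scalar field. Put $(m_0,m_1,m_2)=(m,M,M)$ and
$\omega_j=\langle\xi_j\rangle_{m_j}$. The resonance function and the null
symbol are
\[
\Phi=\epsilon_0\omega_0+\epsilon_1\omega_1-\epsilon_2\omega_2,\qquad
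q=\Pi_{\epsilon_2}(\xi_2)\,\beta\,\Pi_{\epsilon_1}(\xi_1).
\]
We write $|q|^2=\tr(q^\dagger q)$.

\begin{lemma}\label{symbol}
For all choices of signs,
\begin{gather}
M^2\lesssim|\Phi|(|\Phi|+\omega_j),\qquad j=0,1,2,\label{nonres}\\
|q|^2\lesssim\min\Big\{1,\
\frac{|\Phi|(|\Phi|+\omega_0)}{\omega_1\omega_2}\Big\}.\label{nullbound}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\tau_j,\eta_j)=(\epsilon_j\omega_j,\xi_j)$ for $j=0,1$ and
$(\tau_2,\eta_2)=-(\epsilon_2\omega_2,\xi_2)$. Then $\sum\tau_j=\Phi$ and
$\sum\eta_j=0$. For $\{j,k,l\}=\{0,1,2\}$ it follows that
\begin{equation}\label{identity}
\Phi(2\tau_j-\Phi)=\tau_j^2-(\tau_k+\tau_l)^2
=m_j^2-m_k^2-m_l^2-2(\tau_k\tau_l-\eta_k\cdot\eta_l).
\end{equation}
We have $|\tau_k\tau_l-\eta_k\cdot\eta_l|\ge\omega_k\omega_l-|\xi_k||\xi_l|\ge
m_km_l$. So the modulus of \eqref{identity} is at least
$2m_km_l-|m_j^2-m_k^2-m_l^2|$. This equals $\min\{m^2,4M^2-m^2\}$ if $j=0$ and
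$m(2M-m)$ otherwise, which proves \eqref{nonres}.

Next use $\beta H(\xi)\beta=H(-\xi)$, $\tr H(\xi)=0$ and
$\tr (H(\xi)H(\eta))=4(M^2+\xi\cdot\eta)$, followed by \eqref{identity} with
$j=0$:
\[
|q|^2=\tr\big(\Pi_{\epsilon_1}(\xi_1)\beta\Pi_{\epsilon_2}(\xi_2)\beta\big)
=1-\frac{M^2+\eta_1\cdot\eta_2}{\tau_1\tau_2}
=\frac{m^2-4M^2-\Phi(2\tau_0-\Phi)}{2\tau_1\tau_2}.
\]
Together with \eqref{nonres} and the trivial bound $|q|\lesssim1$, this gives
\eqref{nullbound}.
\end{proof}

We shall use bipolar coordinates twice. Given $\xi\ne0$, describe $\eta\in\R^3$
by $r'=|\eta|$, $r''=|\xi-\eta|$ and its azimuth $\vartheta$ about the axis
$\R\xi$. By the law of cosines,
\begin{equation}\label{bipolar}
d\eta=|\xi|^{-1}r'r''\,dr'\,dr''\,d\vartheta .
\end{equation}
The first application is the classical estimate of Strichartz \cite{Str}.

\begin{lemma}\label{L4}
If $\hat f$ is supported in $|\xi|\le2\lambda$ and $n\in\{m,M\}$, then
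\[
\|e^{\pm it\langle D\rangle_n}f\|_{L^4(\R^{1+3})}^4\lesssim\lambda
E_\lambda\|f\|^4 .
\]
\end{lemma}

\begin{proof}
We may take $f$ scalar. Apply Plancherel's theorem to the square of the wave,
and the Cauchy-Schwarz inequality to the resulting convolution. It then
suffices to show that
\[
\int_{|\eta|,|\xi-\eta|\le2\lambda}\delta_0(\tau-\omega'-\omega'')\,d\eta
\lesssim\lambda E_\lambda,\qquad
\omega'=\langle\eta\rangle_n,\quad\omega''=\langle\xi-\eta\rangle_n,
\]
uniformly in $\tau$ and $\xi\neq0$, where $\delta_0$ is the Dirac mass. By
\eqref{bipolar},
$d\eta=|\xi|^{-1}\omega'\omega''\,d\omega'\,d\omega''\,d\vartheta$. On the
domain of integration $\omega'\omega''\lesssim E_\lambda^2$, and
$|\omega'-\omega''|\lesssim|\xi|\lambda/E_\lambda$ by the mean value theorem.
Once $\omega'+\omega''=\tau$ is fixed, $\omega'$ therefore lies in an interval
of length $O(|\xi|\lambda/E_\lambda)$, and the bound follows.
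\end{proof}

\section{Function Spaces}\label{spaces}

For a Hilbert space $Z$, let $V(Z)$ be the Banach space of right continuous
functions $v:\R\to Z$ with
\[
\|v\|_{V(Z)}=\sup_t\|v(t)\|_Z+\sup_{K;\ t_0<\dots<t_K}
\Big(\sum_{k=1}^K\|v(t_k)-v(t_{k-1})\|_Z^2\Big)^{1/2}<\infty .
\]
Such functions have limits $v(\pm\infty)$, since otherwise the last supremum
would be infinite. Multiplication by $\mathbf 1_{[t,t')}$ increases the norm by
at most a factor $3$. We abbreviate $V=V(L^2)$ and $V_\Omega=V(L^2_\Omega)$.

We solve \eqref{fixed} in the Banach spaces $X^\sigma$ of continuous functions
$v:\R\to\dot B^{\sigma,1}_{2,1}$ with
\[
\|v\|_{X^\sigma}=\sum_\lambda\lambda^\sigma\|P_\lambda v\|_{V_\Omega}<\infty,
\qquad \sigma\in\{0,\pm\tfrac12\}.
\]
Elements of $X^\sigma$ are bounded in $\dot B^{\sigma,1}_{2,1}$. By dominated
convergence they have limits in that space as $t\to\pm\infty$.

A \emph{step function} is a finite sum $g=\sum_k\mathbf 1_{I_k}f_k$, where the
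$I_k$ are the maximal intervals on which $g$ is constant. We put
$|g|_p=(\sum_k\|f_k\|_Z^p)^{1/p}$. Fix a Schwartz function $\varphi$ on $\R$
with $\int\varphi=1$ and Fourier support in $[-\frac18,\frac18]$. For a given
$d$ let
\[
v^{\lo}(t)=\int\varphi(y)\,v(t-y/d)\,dy,\qquad v^{\hi}=v-v^{\lo}.
\]

\begin{lemma}\label{Vlemma}
Let $\|v\|_{V(Z)}\le1$ and $F\in L^1_{\mathrm{loc}}(\R;Z)$.
\begin{enumerate}
\item[(i)] $\|v^{\lo}\|_{V(Z)}\lesssim1$ and
$\|v^{\hi}\|_{L^2(\R;Z)}\lesssim d^{-1/2}$.
\item[(ii)] $v=\sum_{n\ge0}v^{n}$ uniformly on $\R$, where the $v^n$ are step
functions with $|v^n|_2\lesssim1$ and $|v^n|_4\lesssim2^{-n/2}$.
\item[(iii)] $\|\int_0^tF\,dt'\|_{V(Z)}\lesssim\sup_z|\int_\R(F,z)_Z\,dt|$,
where $z$ runs over the compactly supported functions with
$\|z\|_{V(Z)}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm of $V(Z)$ is translation invariant, and for $h>0$
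\[
\int_\R\|v(t+h)-v(t)\|_Z^2\,dt
=\int_0^h\sum_{k\in\mathbb Z}\|v(t+kh+h)-v(t+kh)\|_Z^2\,dt\le h .
\]
Both claims now follow from Minkowski's inequality.

(ii) Fix $n$. Let $t_0=-\infty$ and
$t_{k+1}=\inf\{t>t_k:\|v(t)-v(t_k)\|_Z>2^{-n}\}$, stopping when
$t_{k+1}=+\infty$. By right continuity $t_{k+1}>t_k$, and
$\|v(t_{k+1})-v(t_k)\|_Z\ge2^{-n}$ if $t_{k+1}$ is finite. So at most $4^n$ of
the $t_k$ are finite. Let $g^n=v(t_k)$ on $[t_k,t_{k+1})\cap\R$, so that
$\sup_t\|v-g^n\|_Z\le2^{-n}$. Put $v^0=g^0$ and $v^n=g^n-g^{n-1}$. Then $v^n$
has at most $2\cdot4^n$ steps, with values of norm at most $3\cdot2^{-n}$.

(iii) Given $t_0<\dots<t_K$, choose $z_k\in Z$ with $\sum\|z_k\|_Z^2=1$ and
\[
\Big(\sum_k\Big\|\int_{t_{k-1}}^{t_k}F\,dt\Big\|_Z^2\Big)^{1/2}
=\int_\R(F,z)_Z\,dt,\qquad z=\sum_k\mathbf 1_{[t_{k-1},t_k)}z_k .
\]
Along an increasing sequence of times, each $z_k$ enters at most two nonzero
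increments of $z$. Hence $\|z\|_{V(Z)}\le3$. This bounds the quadratic
variation of $\int_0^tF$. It also bounds the supremum, because the integral
vanishes at $t=0$.
\end{proof}

We apply the lemma with $Z=P_\lambda L^2$ or $Z=P_\lambda L^2_\Omega$, so all
these operations preserve frequency localization.

\section{Resonance Decomposition and Angular Decomposition}\label{decomp}

Fix frequencies $\lambda_0,\lambda_1,\lambda_2$. Let $\mu$ be the smallest and
$\lambda$ the largest of them. For a sign $\epsilon_0$ and functions
$v_j=P_{\lambda_j}v_j\in V$ with compact support in time, where $v_0$ is scalar
and $v_1,v_2$ are spinors, let
\[
\Lambda(v_0,v_1,v_2)=\int_{\R^{1+3}}\big(e^{-i\epsilon_0t\Dm}v_0\big)\,
\big\langle\beta e^{-itH}v_1,\,e^{-itH}v_2\big\rangle\,dx\,dt .
\]
By the triangle inequality, $\Lambda$ vanishes unless at least two of the
$\lambda_j$ are $\ge\lambda/2$. We set
\[
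\kappa(\lambda_0,\lambda_1,\lambda_2)=
\begin{cases}\mu/\lambda&\text{if at least two of the $\lambda_j$ are
$\ge\lambda/2$},\\0&\text{otherwise.}\end{cases}
\]

Choose a smooth $\chi\ge0$, supported in $\frac12\le|y|\le2$, with
$\sum_d\chi(y/d)=1$ for $y\ne0$. For fixed signs, and with
$\xi_2=\xi_0+\xi_1$, define
\[
\Lambda_d(v_0,v_1,v_2)=\iiint e^{-it\Phi}\chi(\Phi/d)\,\hat v_0(t,\xi_0)\,
\big\langle q\,\hat v_1(t,\xi_1),\hat v_2(t,\xi_2)\big\rangle
\,d\xi_0\,d\xi_1\,dt .
\]
At each time, the integral in $\xi_0,\xi_1$ of the modulus of the integrand is
$O(\lambda^{3/2}\prod_j\|v_j(t)\|)$. So $\Lambda_d$ converges absolutely
whenever one factor is in $L^1_tL^2_x$ and the others are in
$L^\infty_tL^2_x$. This also justifies the termwise expansions below.

We only need to consider those $d$ for which $\chi(\Phi/d)\neq0$ at some point
with $\lambda_j\le|\xi_j|<2\lambda_j$ for all $j$. Let $Q$ be the supremum of
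$|q|$ over such points. For these $d$ we have $\kappa\ne0$ and, by
Lemma~\ref{symbol},
\begin{equation}\label{facts}
d\lesssim E_\lambda,\qquad M^2\lesssim d(d+E_\mu),\qquad
Q^2\lesssim\min\Big\{1,\frac{d(d+E_{\lambda_0})}{E_{\lambda_1}E_{\lambda_2}}\Big\}.
\end{equation}

\begin{lemma}[Resonance decomposition]\label{resdec}
We have $\Lambda=(2\pi)^{-3/2}\sum_{\epsilon_1,\epsilon_2}\sum_d\Lambda_d$, and
\begin{equation}\label{split}
\Lambda_d(v_0,v_1,v_2)=\Lambda_d(v_0^{\hi},v_1,v_2)
+\Lambda_d(v_0^{\lo},v_1^{\hi},v_2)+\Lambda_d(v_0^{\lo},v_1^{\lo},v_2^{\hi}).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is Plancherel's theorem, since $q=0$ where $\Phi=0$ by
\eqref{nullbound}. The second says that
$\Lambda_d(v_0^{\lo},v_1^{\lo},v_2^{\lo})=0$. For fixed $\xi_0,\xi_1$, the
product of these three factors has time frequencies in $[-3d/8,3d/8]$, whereas
$|\Phi|\ge d/2$. So the integral in $t$ vanishes.
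\end{proof}

For $N=1,2,4,\dots$ let $\cP_N$ be the projection onto the spherical harmonics
of degrees $\ell$ with $N\le\ell+1<2N$. It acts on the angular variable,
componentwise on spinors, and it commutes with the Fourier transform and with
$P_\lambda$.

\begin{lemma}[Angular decomposition]\label{angular}
For $f$ on $\R^3$ and $h$ on $\Sp$,
\[
\|\cP_Nf\|\lesssim N^{-1}\|f\|_\Omega,\qquad
\|\cP_Nh\|_{L^\infty(\Sp)}\lesssim N\|\cP_Nh\|_{L^2(\Sp)} .
\]
\end{lemma}

\begin{proof}
The first bound holds because $1-\Delta_{\Sp}=1+\ell(\ell+1)$ in degree $\ell$.
For the second, let $(Y_k)$ be an orthonormal basis of the range of $\cP_N$ in
$L^2(\Sp)$. This space is rotation invariant and has dimension $O(N^2)$. So
$\sum|Y_k|^2$ is a constant of size $O(N^2)$, and the Cauchy-Schwarz inequality
applies.
\end{proof}

Finally, put $r_j=|\xi_j|$. By \eqref{bipolar} and rotation invariance, every
measurable $F\ge0$ satisfies
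\begin{equation}\label{triangle}
\iint F(\xi_0,\xi_1)\,d\xi_0\,d\xi_1
=8\pi^2\iiint\int_{SO(3)}F(R\xi_0^*,R\xi_1^*)\,dR\;r_0r_1r_2\,dr_0\,dr_1\,dr_2 .
\end{equation}
Here $(r_0,r_1,r_2)$ runs over the side lengths of triangles,
$\xi_0^*+\xi_1^*=\xi_2^*$ is any one triangle with these side lengths, and $dR$
is the Haar probability measure.

\section{Proof of the main theorems}\label{proof}

Both theorems follow from one estimate, in which only one of the three factors
carries an angular derivative.

\begin{proposition}\label{tri}
Let $0<\theta<\frac12$. For $v_0,v_1,v_2$ as in Section~\ref{decomp} and each
$l\in\{0,1,2\}$,
\[
|\Lambda(v_0,v_1,v_2)|\lesssim_\theta\lambda_0^{1/2}\,
\kappa(\lambda_0,\lambda_1,\lambda_2)^\theta\,
\|v_l\|_{V_\Omega}\prod_{j\ne l}\|v_j\|_V .
\]
\end{proposition}

We first deduce the theorems. The proposition is proved in
Sections~\ref{twobounds} and \ref{summation}.

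\subsection{Global existence and scattering}

Let $u\in X^{1/2}$ and $v,v'\in X^0$. Since $\dot H^{1/2}\subset L^3$, the
products in the definitions of $\cD$ and $\cK$ are continuous in time with
values in $L^{6/5}$ and $L^1$ respectively, hence in $H^{-2}$. Their expansions
into dyadic pieces converge in the same spaces. Put
\[
A_\nu=\|P_\nu v\|_{V_\Omega},\qquad A'_\nu=\|P_\nu v'\|_{V_\Omega},\qquad
B_\nu=\nu^{1/2}\|P_\nu u\|_{V_\Omega},
\]
and
$(A\star B)_\nu=\sum_{\lambda,\lambda'}\kappa(\nu,\lambda,\lambda')^\theta
A_\lambda B_{\lambda'}$. We claim that
\begin{equation}\label{bilinear}
\|P_\nu\cD(u,v)\|_{V_\Omega}\lesssim_\theta(A\star B)_\nu,\qquad
\nu^{-1/2}\|P_\nu\cK(v,v')\|_{V_\Omega}\lesssim_\theta(A\star A')_\nu .
\end{equation}
It suffices to treat dyadic inputs. By \eqref{leibniz}, we must bound in $V$
finitely many terms $P_\nu\cD(\cdot,\cdot)$ and $P_\nu\cK(\cdot,\cdot)$, each
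with one input in $V$ and the other in $V_\Omega$. Test against $z=P_\nu z$ as
in Lemma~\ref{Vlemma}(iii), and cut the inputs off to an interval containing
the support of $z$. For $\cD$ we obtain two forms $\Lambda$ with $v_2=z$, in
which $v_0$ is the scalar input or its conjugate. For $\cK$ we obtain $\Lambda$
with $v_0=\bar z$ and $\epsilon_0=-1$. Proposition~\ref{tri} now gives
\eqref{bilinear}.

If $\lambda'\le\lambda$ and $\kappa(\nu,\lambda,\lambda')\ne0$, then
$\nu\le2\lambda$ and $\max\{\nu,\lambda'\}\ge\lambda/2$. Hence
\begin{equation}\label{kappa}
\kappa(\nu,\lambda,\lambda')\le2\,\frac{\nu}{\lambda}\,\frac{\lambda'}{\lambda}
\,\mathbf 1_{\nu\le2\lambda}\qquad\text{for }\lambda'\le\lambda .
\end{equation}
In particular $\sum_\nu\kappa(\nu,\lambda,\lambda')^\theta\lesssim_\theta1$.
Summing \eqref{bilinear} with $\theta=\frac14$ gives
\[
\|\cD(u,v)\|_{X^0}\lesssim\|u\|_{X^{1/2}}\|v\|_{X^0},\qquad
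\|\cK(v,v')\|_{X^{-1/2}}\lesssim\|v\|_{X^0}\|v'\|_{X^0}.
\]
Since $\langle\xi\rangle_m\ge|\xi|$, the operator $\Dm^{-1}$ maps $X^{-1/2}$ to
$X^{1/2}$, and $\|u_0\|_{X^{1/2}}\lesssim\|U_0\|_{\cB}$. Thus the nonlinear
part of \eqref{fixed} is a bounded quadratic map on the real Banach space
$X^0\times X^{1/2}$. For small $U_0$ the Picard iterates have norm
$O(\|U_0\|_{\cB})$ and converge to a solution $(v,u)$, which is unique in a
small ball. It is analytic in $U_0$ by the implicit function theorem. So is
$w=\cK(v,v)\in X^{-1/2}$. The first part of Theorem~\ref{main} now follows from
\eqref{recover} and the inequality $0\le\langle\xi\rangle_m-m\le|\xi|$.

For Theorem~\ref{scat}, set
\[
U_0^\pm=\big(v(\pm\infty),\ \phi_0+\Dm^{-1}\re w(\pm\infty),\
\phi_1+\im w(\pm\infty)\big)\in\cB .
\]
With $g^\pm(t)=e^{-it\Dm}(w(t)-w(\pm\infty))$, the difference in
Theorem~\ref{scat} equals
\[
\big(e^{-itH}(v(t)-v(\pm\infty)),\ \Dm^{-1}\re g^\pm(t),\ \im g^\pm(t)\big),
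\]
which tends to $0$ in $\cB$. The data $U_0^\pm$ are unique, because each dyadic
piece of a free solution has constant charge and energy. The maps
$U_0\mapsto U_0^\pm$ are analytic and $U_0^\pm=U_0+O(\|U_0\|_{\cB}^2)$, so the
inverse function theorem applies.

\subsection{Higher regularity}

For $\sigma\ge0$ let $\|A\|_\sigma$ be the $\ell^2$ norm of
$(1+\nu)^\sigma A_\nu$. If $0\le y<\theta$, then
\[
\sum_{\lambda'\le\lambda}(\lambda'/\lambda)^\theta B_{\lambda'}
\lesssim_{\theta,y}(1+\lambda)^{-y}\|B\|_y .
\]
Split $A\star B$ according to which input frequency is larger, and use
\eqref{kappa} and Young's inequality. For $y,y'\in[0,\theta)\cap[0,\sigma]$ we
get
\begin{equation}\label{tame}
\|A\star B\|_\sigma\lesssim_{\theta,y,y'}2^\sigma
\big(\|A\|_{\sigma-y}\|B\|_y+\|A\|_{y'}\|B\|_{\sigma-y'}\big).
\end{equation}
For $\sigma_1,\sigma_2\ge0$, the choice $y=(\sigma-\sigma_1)_+$,
$y'=(\sigma-\sigma_2)_+$ yields
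\begin{equation}\label{product}
\|A\star B\|_\sigma\lesssim\|A\|_{\sigma_1}\|B\|_{\sigma_2}
\quad\text{if}\quad \sigma\le\sigma_1+\sigma_2,\quad
\sigma<\min\{\sigma_1,\sigma_2\}+\theta,
\end{equation}
with a constant depending on the exponents.

Let $\rho=r-\frac12$. Our hypotheses say that $s,\rho>0$, $|s-\rho|<\frac12$ and
$\rho\le2s$. Put $h=\min\{s,\rho,\frac14\}$. Let $\mathcal N_n$ be the value of
$\|A\|_h+\|B\|_h$ for the $n$th Picard iterate, starting from $(\psi_0,u_0)$.
By \eqref{bilinear} and \eqref{tame} with $\theta=\frac14$ and $y=y'=0$,
\[
\mathcal N_{n+1}\le\mathcal N_0+CC_1\mathcal N_n,
\]
where $C$ does not depend on $s$ or $r$. We may assume $CC_1\le\frac12$. By
Fatou's lemma, the solution then satisfies $\|A\|_h+\|B\|_h\le2\mathcal N_0$.

The rest needs no smallness. Choose $\theta$ with
$\max\{\frac14,|s-\rho|\}<\theta<\frac12$, and let $s_k=\min\{s,kh\}$ and
$\rho_k=\min\{\rho,kh\}$ for $k\ge1$. Then $s_1=\rho_1=h$ and
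\[
s_{k+1}\le s_k+\rho_k,\qquad\rho_{k+1}\le2s_k,\qquad
\max\{s_{k+1},\rho_{k+1}\}<\min\{s_k,\rho_k\}+\theta .
\]
By \eqref{product}, bounds for $\|A\|_{s_k}$ and $\|B\|_{\rho_k}$ give bounds
for $\|A\star B\|_{s_{k+1}}$ and $\|A\star A\|_{\rho_{k+1}}$. By \eqref{fixed}
and \eqref{bilinear}, these give bounds for $\|A\|_{s_{k+1}}$ and
$\|B\|_{\rho_{k+1}}$. After finitely many steps we control $\|A\|_s$,
$\|B\|_\rho$ and $\|A\star A\|_\rho$. Hence $(v,u,w)$ is bounded in
$\cH^{s,r}$, and by \eqref{recover} so is $U$. This proves Theorems~\ref{main}
and \ref{scat}, given Proposition~\ref{tri}.

\subsection{Two bounds for step functions}\label{twobounds}

We return to the setting of Section~\ref{decomp}. Fix the signs and a value of
$d$ as in \eqref{facts}, and put
\[
\delta=\min\{\mu/\lambda,\ d/E_\lambda\}.
\]

\begin{lemma}\label{core}
Let $\{a,b,c\}=\{0,1,2\}$ and $g_j=P_{\lambda_j}g_j$. Suppose that
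$g_a\in L^1_tL^2_x\cap L^2_{t,x}$ and that $g_b,g_c$ are step functions with
values in $L^2$. Then
\begin{equation}\label{crude}
|\Lambda_d(g_0,g_1,g_2)|\lesssim\delta^{-1}(\lambda_0d)^{1/2}\,
\|g_a\|_{L^2_{t,x}}|g_b|_4|g_c|_4 .
\end{equation}
If moreover $g_l=\cP_Ng_l$ for some $l\in\{0,1,2\}$, then
\begin{equation}\label{sharp}
|\Lambda_d(g_0,g_1,g_2)|\lesssim N\delta^{1/2}(\lambda_0d)^{1/2}\,
\|g_a\|_{L^2_{t,x}}|g_b|_2|g_c|_2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of \eqref{crude}]
Write $\chi(\Phi/d)=\int\chi_1(y)e^{-iy\Phi/d}\,dy$ with a Schwartz function
$\chi_1$. Then $\Lambda_d$ is a constant multiple of
\[
\int\chi_1(y)\int_{\R^{1+3}}
W_0\,\big\langle\beta\,\Pi_{\epsilon_1}(D)W_1,\Pi_{\epsilon_2}(D)W_2\big\rangle
\,dx\,dt\,dy,
\]
where $W_j(t)=e^{-i\epsilon_j(t+y/d)\langle D\rangle_{m_j}}g_j(t)$. Put the
factor with index $a$ in $L^2_{t,x}$ and the other two in $L^4_{t,x}$. On each
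of its steps, each of the latter is a free wave. So Lemma~\ref{L4} bounds the
inner integral by a constant times
$(\lambda E_\lambda)^{1/2}\|g_a\|_{L^2_{t,x}}|g_b|_4|g_c|_4$. Finally
$\lambda E_\lambda\le\delta^{-2}\lambda_0d$.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
It is enough to treat constant functions $g_b=f_b$ and $g_c=f_c$. Indeed, in
general we apply that case to $\mathbf 1_{I\cap I'}g_a$, where $I$ and $I'$ run
over the steps of $g_b$ and $g_c$. The sets $I\cap I'$ are disjoint, so the
Cauchy-Schwarz inequality in $(I,I')$ gives \eqref{sharp}. We may also assume
$\lambda_c\ge\lambda_b$, so that $\lambda_c\ge\lambda/2$.

\smallskip\noindent\emph{Step 1: averaging over rotations.}
The integral in $t$ now produces the space-time Fourier transform
$\tilde g_a(\pm\Phi,\xi_a)$, with the minus sign if $a=2$. Put
\[
G(\tau,y)=y\,\|\tilde g_a(\pm\tau,y\,\cdot)\|_{L^2(\Sp)},\qquad
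F_j(y)=y\,\|\hat f_j(y\,\cdot)\|_{L^2(\Sp)}\qquad(y>0),
\]
so that $\|G\|_{L^2}=\|g_a\|_{L^2_{t,x}}$ and $\|F_j\|_{L^2}=\|f_j\|$. Take
absolute values and use \eqref{triangle}. The function $\Phi$ does not depend
on $R$, and each $R\xi_j^*$ is uniformly distributed on its sphere. Apply
H\"older's inequality on $SO(3)$, with the factor of index $l$ in $L^\infty$
and the other two in $L^2$. By Lemma~\ref{angular},
\begin{equation}\label{radial}
|\Lambda_d|\lesssim NQ\int_{\cT}G(\Phi,r_a)F_b(r_b)F_c(r_c)\,dr_0\,dr_1\,dr_2 .
\end{equation}
Here $\cT$ is the set of side lengths of triangles with
$\lambda_j\le r_j<2\lambda_j$ and $|\Phi|\le2d$.

\smallskip\noindent\emph{Step 2: the integral over the side lengths.}
Let $\mathcal C=I_0\times I_1\times I_2$ be a cube, with
$I_j=[n_j\mu,(n_j+1)\mu)$ and $n_j\in\mathbb N$. The function $\Phi$ is
monotone in each $r_j$, and $|\partial\Phi/\partial r_j|=r_j/\omega_j$. For
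$j=c$ this is comparable to $\lambda/E_\lambda$. Using $\Phi$ as a variable in
place of $r_c$, we get
\begin{equation}\label{CS1}
\int_{\cT\cap\mathcal C}G(\Phi,r_a)^2
\lesssim\frac{\mu E_\lambda}{\lambda}\,\|G\|_{L^2(\R\times I_a)}^2 .
\end{equation}
Next, for fixed $r_b,r_c$, the slice of $\cT\cap\mathcal C$ in the variable
$r_a$ has length $O(\mu d/(d+E_\mu))$. Indeed, if $\mu\ge M$, then
$r_a/\omega_a\sim1$ and $E_\mu\sim\mu$, and the length is $O(\min\{\mu,d\})$.
If $\mu<M$, then $d\gtrsim E_\mu$ by \eqref{facts}, and the trivial bound $\mu$
suffices. Therefore
\begin{equation}\label{CS2}
\int_{\cT\cap\mathcal C}F_b(r_b)^2F_c(r_c)^2
\lesssim\frac{\mu d}{d+E_\mu}\,\|F_b\|_{L^2(I_b)}^2\|F_c\|_{L^2(I_c)}^2 .
\end{equation}
If $\mathcal C$ meets $\cT$, then $n_j=1$ for a fixed index $j$ with
$\lambda_j=\mu$, and the other two integers differ by at most $2$, by the
triangle inequality. Apply the Cauchy-Schwarz inequality on each cube, using
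\eqref{CS1} and \eqref{CS2}, and once more in the sum over the cubes. Then
\eqref{radial} becomes
\[
|\Lambda_d|\lesssim N(\Gamma d)^{1/2}\|g_a\|_{L^2_{t,x}}\|f_b\|\|f_c\|,\qquad
\Gamma=\frac{Q^2\mu^2E_\lambda}{\lambda(d+E_\mu)} .
\]

\smallskip\noindent\emph{Step 3: the null structure.}
It remains to check that $\Gamma\lesssim\lambda_0\delta$. If $\lambda_0=\mu$,
then $\lambda_1\sim\lambda_2\sim\lambda$, and \eqref{facts} gives
$Q^2\lesssim d(d+E_\mu)/E_\lambda^2$. Hence
\[
\Gamma\lesssim\mu\cdot\frac\mu\lambda\cdot\frac d{E_\lambda}
\lesssim\lambda_0\delta .
\]
Otherwise $\lambda_0\sim\lambda$ and
$E_{\lambda_1}E_{\lambda_2}\sim E_\mu E_\lambda$, and \eqref{facts} gives
$Q^2\lesssim\min\{1,d/E_\mu\}$. Since $\mu/E_\mu\le\lambda/E_\lambda$,
\[
\Gamma\lesssim\frac{\mu^2E_\lambda}{\lambda E_\mu}
\min\Big\{1,\frac d{E_\mu}\Big\}
\le\min\Big\{\mu,\frac{\lambda d}{E_\lambda}\Big\}
=\lambda\delta\lesssim\lambda_0\delta .\qedhere
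\]
\end{proof}

\subsection{Proof of Proposition~\ref{tri}}\label{summation}

Normalize the three norms on the right side to be $1$. Consider one of the
three terms in \eqref{split}. By Lemma~\ref{Vlemma}(i), one of its factors has
norm $O(d^{-1/2})$ in $L^2(\R;Z)$ and the other two have norm $O(1)$ in $V(Z)$.
Here $Z=L^2_\Omega$ for the factor of index $l$, and $Z=L^2$ for the others.
The first factor also lies in $L^1_tL^2_x$, because the $v_j$ have compact
support in time.

Expand the two factors in $V(Z)$ by Lemma~\ref{Vlemma}(ii), with indices $n$
and $n'$. Then expand the factor of index $l$ using $I=\sum_N\cP_N$. By
Lemma~\ref{angular}, passing from $L^2_\Omega$ to $L^2$ gains $N^{-1}$. So
Lemma~\ref{core} bounds the piece with indices $(n,n',N)$ by a constant times
\[
\lambda_0^{1/2}\min\big\{\delta^{1/2},\ \delta^{-1}2^{-(n+n')/2}N^{-1}\big\}.
\]
Let $\zeta=(1-2\theta)/5>0$, so that $\frac12(1-\zeta)-\zeta=\theta+\zeta$. The
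minimum is at most the geometric mean with weights $1-\zeta$ and $\zeta$, which
is
\[
\delta^{\theta+\zeta}\,2^{-\zeta(n+n')/2}N^{-\zeta}
\le\Big(\frac\mu\lambda\Big)^\theta\Big(\frac d{E_\lambda}\Big)^\zeta
2^{-\zeta(n+n')/2}N^{-\zeta}.
\]
The sum over $n,n'\ge0$, dyadic $N\ge1$ and dyadic $d\lesssim E_\lambda$ is
$O_\theta((\mu/\lambda)^\theta)$. By Lemma~\ref{resdec}, this proves the
proposition. \qed

\section{The mass term and the range of exponents}\label{counter}

We show that the two changes described in Remark~\ref{diff} cannot simply be
omitted. Nothing above depends on this section.

\subsection{The time derivative when $m>0$}

Take $\psi_0=0$ and $\phi_1=0$. Let $\phi_0$ be real and radial, with Fourier
support in $|\xi|\le m$, small in $\dot B^{1/2}_{2,1}$ and not in
$\dot B^{-1/2}_{2,1}$. For example, $\hat\phi_0$ can be a small multiple of
$|\xi|^{-3/2}\mathbf 1_{|\xi|\le m}$. The solution is $\psi=0$,
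$\phi=\cos(t\Dm)\phi_0$. At $t=1/m$ the multiplier
$\langle\xi\rangle_m\sin(t\langle\xi\rangle_m)$ is at least $m\sin1$ on
$|\xi|\le m$. Hence $\partial_t\phi(1/m)\notin\dot B^{-1/2,1}_{2,1}$.

\subsection{Unrelated exponents}

Persistence of regularity fails for $(s,r)=(4,1)$, with or without masses. Let
$\phi_1=0$, and let $\phi_0\in H^1\setminus H^2$ be real, radial and supported
in $|x|\le1$. Let $\psi_0\in C_c^\infty$ have first component equal to a
positive constant on $|x|\le3$. After multiplication by a small number, these
data are small in $\cB$, and they belong to $\cH^{4,1}$.

Suppose that $\psi$ is bounded in $\dot H^4$. Since $\psi\in C_b(\R;L^2)$, it
is then bounded in $H^4$ and continuous in $H^3$. So for some $T\in(0,1)$ its
first component satisfies $\re\psi^1\ge c>0$ on $[0,T]\times\{|x|\le3\}$. On
this set, the first row of the Dirac equation reads
\[
\phi=-i\partial_t\log\psi^1+(H\psi)^1/\psi^1 .
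\]
Hence $\int_0^t\phi\,dt'$ is bounded in $H^3(\{|x|<3\})$ for $0\le t\le T$.
Because $H^4$ is an algebra, Duhamel's formula shows that
$\phi-\cos(t\Dm)\phi_0$ is bounded in $H^4$ on $[0,T]$. It follows that
$\Dm^{-1}\sin(t\Dm)\phi_0$ is bounded in $H^3(\{|x|<3\})$. By finite speed of
propagation this function is supported in $|x|\le2$, so it is bounded in
$H^3(\R^3)$. Integrate the square of its norm over $[0,T]$. Since
$\int_0^T\sin^2(t\langle\xi\rangle_m)\,dt\ge T/4$ for large $|\xi|$, we obtain
$\phi_0\in H^2$, a contradiction.

\begin{thebibliography}{99}

\bibitem{BH} I. Bejenaru, S. Herr. On global well-posedness and scattering for
the massive Dirac-Klein-Gordon system, \textit{J. Eur. Math. Soc.} 19 (2017),
2445--2467.

\bibitem{Bor} V. Borges. Modified scattering and asymptotic completeness for a
massive Dirac-wave system in dimension three, arXiv:2611.18854.

\bibitem{BG} H. Brezis, T. Gallou\"et. Nonlinear Schr\"odinger evolution
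equations, \textit{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CH} T. Candy, S. Herr. Transference of bilinear restriction estimates
to quadratic variation norms and the Dirac-Klein-Gordon system, \textit{Anal.
PDE} 11 (2018), 1171--1240.

\bibitem{DFS} P. D'Ancona, D. Foschi, S. Selberg. Null structure and almost
optimal local regularity for the Dirac-Klein-Gordon system, \textit{J. Eur.
Math. Soc.} 9 (2007), 877--899.

\bibitem{DIP} Y. Deng, A. D. Ionescu, B. Pausader. The Euler-Maxwell system for
electrons: global solutions in 2D, \textit{Arch. Ration. Mech. Anal.} 225
(2017), 771--871.

\bibitem{FK} D. Foschi, S. Klainerman. Bilinear space-time estimates for
homogeneous wave equations, \textit{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000),
211--274.

\bibitem{HHK} M. Hadac, S. Herr, H. Koch. Well-posedness and scattering for the
KP-II equation in a critical space, \textit{Ann. Inst. H. Poincar\'e Anal. Non
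Lin\'eaire} 26 (2009), 917--941.

\bibitem{KM} S. Klainerman, M. Machedon. Space-time estimates for null forms
and the local existence theorem, \textit{Comm. Pure Appl. Math.} 46 (1993),
1221--1268.

\bibitem{KT} H. Koch, D. Tataru. Dispersive estimates for principally normal
pseudodifferential operators, \textit{Comm. Pure Appl. Math.} 58 (2005),
217--284.

\bibitem{Ste} J. Sterbenz. Angular regularity and Strichartz estimates for the
wave equation (with an appendix by I. Rodnianski), \textit{Int. Math. Res.
Not.} (2005), 187--231.

\bibitem{Str} R. S. Strichartz. Restrictions of Fourier transforms to quadratic
surfaces and decay of solutions of wave equations, \textit{Duke Math. J.} 44
(1977), 705--714.

\bibitem{Tes} A. Tesfahun. Low regularity local well-posedness for the 1+3
dimensional Dirac-Klein-Gordon system, arXiv:0706.3618.

\bibitem{Wang} X. Wang. On global existence of 3D charge critical
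Dirac-Klein-Gordon system, arXiv:1311.6068.

\end{thebibliography}
\end{document}
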